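\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The asymptotic size of almost-Fisher families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is $k$-almost $\lambda$-Fisher if each member
meets all but at most $k$ of the others in exactly $\lambda$ elements. We prove
that such a family has at most $(k/4+O(\log k))n$ members, uniformly in $n$ and
$\lambda$. The constant $1/4$ is best possible and was conjectured by Das,
Sudakov and Vieira, who proved a bound with constant $2/3$. We also answer
their question about $k=3$: for large $n$, a $3$-almost $\lambda$-Fisher family
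has at most $2n-2$ members, so the Hadamard construction is still optimal.
\end{abstract}

\section{Introduction}

A family $\cF$ of subsets of $[n]$ is \emph{$k$-almost $\lambda$-Fisher} if for
every $F\in\cF$ there are at most $k$ other sets $F'\in\cF$ with
$|F\cap F'|\ne\lambda$. Let $f(n,k,\lambda)$ be the largest size of such a
family. The case $k=0$ is the setting of Fisher's inequality.

\paragraph{Previous results.}
Vu \cite{Vu} introduced the problem and observed that
$f(n,k,\lambda)\le(k+1)n+1$. He proved that $f(n,1,\lambda)\le2n-2$ for
$n\ge3$, with equality when $\lambda=n/4$ and a Hadamard matrix of order $n$
exists, and he asked for the behaviour of $f$ when $k$ is large. Das, Sudakov
and Vieira \cite{DSV} proved that
\begin{equation}\label{eq:zero}
 f(n,k,0)\le\frac nk\Big\lfloor\frac{k^2}4\Big\rfloor+n+1\qquad(n,k\ge1).
\end{equation}
For large $n$ they proved $f(n,2,\lambda)\le2n-2$ and deduced that
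\[
 f(n,3,\lambda)\le3n-2,\qquad
 f(n,k,\lambda)\le(2n-2)\Big\lceil\frac{k+1}3\Big\rceil .
\]
When $\lambda=o(n)$ they improved the factor $2n-2$ to $(3/2+o(1))n$. To our
knowledge these are the best bounds known so far.

For a lower bound, let $n>k$ and follow \cite{DSV}: take the empty set, the
singletons, and the edges of a graph on $[n]$ with maximum degree
$\lfloor k/2\rfloor$ and as many edges as possible. This gives
$f(n,k,0)\ge kn/4$. Das, Sudakov and Vieira conjectured that
\begin{equation}\label{eq:conj}
 \lim_{k\to\infty}\ \lim_{n\to\infty}\ \max_{0\le\lambda\le n}
 \frac{f(n,k,\lambda)}{kn}=\frac14 .
\end{equation}
They also asked whether the Hadamard construction remains optimal for $k=3$.

\paragraph{New results.}
We settle both problems. Logarithms are natural.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge1$, $k\ge2$ and
$\lambda\ge0$,
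\[
 f(n,k,\lambda)\le\Big(\frac k4+C\log k\Big)n .
\]
\end{thm}

Thus $\max_\lambda f(n,k,\lambda)/(kn)=1/4+O((\log k)/k)$ uniformly in $n>k$.
This proves \eqref{eq:conj}, with the inner limit read as either $\limsup$ or
$\liminf$. (We do not address whether the two agree for each fixed $k$.)

\begin{thm}\label{thm:three}
For $n\ge700$ and all $\lambda\ge0$ we have $f(n,3,\lambda)\le2n-2$.
\end{thm}

The Hadamard construction shows that Theorem \ref{thm:three} is sharp. The
theorem does not extend to $k=4$, since the graph construction gives
$f(n,4,0)\ge2n+1$.

The constant $C$ produced by our proof is large, so we also give a simple
explicit bound. For large $n$ it improves the general bound of \cite{DSV} when
$k=4$ and when $k\ge6$.

\begin{prop}\label{prop:half}
For all $n\ge1$ and $k,\lambda\ge0$ we have $f(n,k,\lambda)\le(k+3)(n+1)/2$.
\end{prop}

Finally, in Section \ref{sec:construction} we construct families of size
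$(k+7)(n-2)/4$ for $k\equiv1\pmod8$. So although $\lambda=0$ gives the correct
leading term, it is not exactly optimal for these $k$.

\section{From sets to vectors}\label{sec:vectors}

Call a finite-dimensional real vector space with a symmetric bilinear form
$\ip\cdot\cdot$ \emph{admissible} if the form does not vanish identically on
any $2$-dimensional subspace. Subspaces of admissible spaces are admissible. If
$W'\subseteq W$ are subspaces of an admissible space, then
\begin{equation}\label{eq:perp}
 \dim\big(W\cap(W')^\perp\big)\le\dim W-\dim W'+1 .
\end{equation}
Indeed, put $Z=W\cap(W')^\perp$. The form vanishes on $Z\cap W'$, so this
subspace has dimension at most $1$, and its codimension in $Z$ is at most
$\dim W-\dim W'$.

Give $\RR^{n+1}$ the form
$\ip xy=\sum_{i\le n}x_iy_i-\lambda x_{n+1}y_{n+1}$. It is positive definite on
a hyperplane, so the space is admissible. For $F\subseteq[n]$ put
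$x_F=(\mathbf 1_F,1)$. Then
\[
 \ip{x_F}{x_{F'}}=|F\cap F'|-\lambda .
\]
The Gram matrix $M$ of $(x_F)_{F\in\cF}$ is the intersection matrix used in
\cite{DSV,Vu}. Its rank is at most $n+1$. We use the following standard fact
(cf.\ \cite{Od}):
\begin{equation}\label{eq:cube}
 \text{a $d$-dimensional subspace contains at most $2^{d-1}$ of the vectors
 $x_F$.}
\end{equation}
Indeed, if the subspace contains some $x_F$, then the last coordinate together
with some $d-1$ other coordinates determines each of its vectors.

\begin{proof}[Proof of Proposition \ref{prop:half}]
Let $X$ be the span of $(x_F)_{F\in\cF}$. Choose $r\le n+1$ rows of $M$ forming
a basis of its row space, and let $n_i$ be the number of columns with exactly
$i$ nonzero entries in these rows. The chosen rows define linear functionals on
$X$ with common kernel $X\cap X^\perp$, which has dimension at most $1$. By
\eqref{eq:cube}, $n_0\le1$, and at most two columns vanish in any given $r-1$
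of the chosen rows. So $n_1\le2r$ if $n_0=0$, and $n_1\le r$ if $n_0=1$. In
both cases $n_1+2n_0\le2(n+1)$. Counting nonzero entries in the chosen rows
gives $(k+1)(n+1)\ge2|\cF|-2(n+1)$.
\end{proof}

Theorem \ref{thm:main} follows from the next result, applied with $K=k+1$ and
$t=32$. The result applies in particular to vectors in Euclidean space.

\begin{thm}\label{thm:vectors}
For each $t\ge1$ there is a constant $C_t$ with the following property. Let $E$
be an admissible space of dimension $n+1\ge2$, let $K\ge2$, and let
$(x_v)_{v\in V}$ be $m$ vectors in $E$. Suppose that
\begin{itemize}
\item for each $u\in V$, at most $K$ indices $v\in V$ satisfy
$\ip{x_u}{x_v}\ne0$;
\item each subspace of dimension at most $6$ contains $x_v$ for at most $t$
indices $v$.
\end{itemize}
Then $m\le(K/4+C_t\log K)\,n$.
\end{thm}

\section{Proof of Theorem \ref{thm:vectors}}

Let $A_{uv}=1$ if $\ip{x_u}{x_v}\ne0$, and $A_{uv}=0$ otherwise. For a subspace
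$X$ put $V(X)=\{v:x_v\in X\}$. For $\nu\in[0,\infty)^V$ write
$\nu(T)=\sum_{v\in T}\nu_v$ and $|\nu|=\nu(V)$. Sums over $u,v$ run over
ordered pairs, including $u=v$. Fix the constants
\[
 q=\frac{63}{64},\qquad B=t\sum_{a\ge1}q^{a-1}(a+2)^4,\qquad c=2^{16}B^2 .
\]
We prove that
\begin{equation}\label{eq:goal}
 m/n\le K/4+c\log K\qquad\text{whenever }K\ge4c\log K .
\end{equation}
This suffices, because any other $K$ can be increased to a constant that
depends only on $t$ and satisfies this condition.

The idea is as follows. In the spirit of Motzkin and Straus \cite{MS}, $m/K$ is
at most the maximum of $2|w|-w^TAw$ over nonnegative weights $w$. We pass
repeatedly to a hyperplane and aim to show that this maximum falls by at most
$1/4$ per step on average. Suppose that a step deletes weight $s$, and that each
deleted vector is non-orthogonal to surviving vectors of total weight at least
$s$. Then the maximum falls by at most $s-s^2\le1/4$. Choosing the hyperplane
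that deletes the least weight gives such a lower bound before the step rather
than after it. We therefore store the deleted vectors in a decaying measure
$\nu$, and collect the term $s^2$ from vectors deleted earlier. Fractional
exponents let us handle weights of different magnitudes. A logarithmic term
pays for stored vectors that have become orthogonal to the whole remaining
space.

\subsection{Polynomial growth}

Replace $E$ by a subspace $X$ of dimension at least $2$ that maximises
$|V(X)|/(\dim X-1)$, and replace $V$ by $V(X)$. This preserves the hypotheses
and does not decrease $\mu=m/n$. So we may assume that
\begin{equation}\label{eq:dense}
 |V(X)|\le\mu(\dim X-1)\qquad\text{whenever }\dim X\ge2 .
\end{equation}
We may also assume $\mu\ge K/4$, since otherwise \eqref{eq:goal} holds.

\begin{lemma}\label{lem:growth}
If $d\ge1$ and $\dim X\le d$, then $|V(X)|\le td^4$.
\end{lemma}

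\begin{proof}
Let $m_d$ be the maximum of $|V(X)|$ over subspaces of dimension at most $d$.
Then $m_6\le t$, so it is enough to consider $7\le d\le n+1$. Choose $X$ of
dimension $d$ with $|V(X)|=m_d$. By \eqref{eq:perp}, $X^\perp$ lies in a
subspace of dimension $n+3-d\ge2$. Hence \eqref{eq:dense} gives
$|V(X^\perp)|\le m-\mu(d-2)$.

For $y\notin V(X^\perp)$, the space $X\cap x_y^\perp$ has dimension $d-1$, so
$A_{yv}=1$ for at least $m_d-m_{d-1}$ indices $v\in V(X)$. Double counting
gives
\[
 \mu(d-2)(m_d-m_{d-1})\le Km_d\le4\mu m_d .
\]
Thus $m_d\le\frac{d-2}{d-6}\,m_{d-1}$, and by induction
$m_d\le t\binom{d-2}4$.
\end{proof}

\subsection{One step}\label{sec:step}

Let $R(x)=2cx^2\log(1/x)$ for $0<x\le1/c$, and let $R(0)=0$. Then
\begin{equation}\label{eq:R}
 \tfrac12xR'(x)=R(x)-cx^2\ge0 .
\end{equation}
For $\nu\in[0,\infty)^V$ and $w\in[0,1/c]^V$ define
\[
 Q_\nu(w)=\sum_v\Big(2w_v-R(w_v)-(A\nu)_v\,w_v^{5/4}\Big)
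          -\sum_{u,v}A_{uv}\,w_u^{3/2}w_v^{1/2} .
\]
For a subspace $W$, let $\Psi(W,\nu)$ be the maximum of $Q_\nu(w)$ over all
$w\in[0,1/c]^V$ supported on $V(W)$.

In this subsection we fix $W$ with $\dim W\ge3$, a vector $\nu$, and a
maximiser $w$. No coordinate of $w$ equals $1/c$, because at such a point
$\partial Q_\nu/\partial w_v\le2-R'(1/c)=4-4\log c<0$. So the partial
derivative vanishes at each positive coordinate. Multiplying it by $w_v/2$
gives
\begin{equation}\label{eq:stat}
 w_v=R(w_v)-cw_v^2+\tfrac58(A\nu)_vw_v^{5/4}
 +\sum_uA_{uv}\Big(\tfrac34w_v^{3/2}w_u^{1/2}+\tfrac14w_v^{1/2}w_u^{3/2}\Big).
\end{equation}
This also holds trivially when $w_v=0$. By the weighted AM--GM inequality,
\begin{equation}\label{eq:amgm}
 w_v^{3/4}w_u^{5/4}\le\tfrac14w_v^{3/2}w_u^{1/2}+\tfrac34w_v^{1/2}w_u^{3/2}.
\end{equation}

Choose a hyperplane $W'$ of $W$ that minimises
$\sum_{v\in V(W)\setminus V(W')}w_v^{5/4}$. Put $S=V(W)\setminus V(W')$ and
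$D=V(W^\perp)$, and let
\[
 s=\sum_{v\in S}w_v,\qquad
 \omega=\sum_{v\in S}w_v^{5/4},\qquad
 \tau=\sum_{v\in S}w_v^2 .
\]
If $y\in V\setminus D$, then $W\cap x_y^\perp$ is a hyperplane of $W$. The
choice of $W'$ therefore gives
\begin{equation}\label{eq:min}
 \sum_uA_{yu}w_u^{5/4}\ge\omega\qquad\text{for all }y\in V\setminus D .
\end{equation}

\begin{lemma}\label{lem:s}
We have $s\le4$ and $\omega^4\le64\tau$.
\end{lemma}

\begin{proof}
We may assume $\omega>0$. For $v\in S\setminus D$, inequalities
\eqref{eq:min} and \eqref{eq:amgm} give
\[
 w_v^{3/4}\omega\le
 \sum_uA_{uv}\Big(\tfrac14w_v^{3/2}w_u^{1/2}+\tfrac34w_v^{1/2}w_u^{3/2}\Big)
 \le3w_v ,
\]
where the last step uses \eqref{eq:R} and \eqref{eq:stat}. Multiplying by
$w_v^{1/4}$ and summing gives $w(S\setminus D)\le3$. Also
$S\cap D\subseteq V(W\cap W^\perp)$ and $\dim(W\cap W^\perp)\le1$, so
$w(S\cap D)\le t/c\le1$. Hence $s\le4$. H\"older's inequality gives
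$\omega^4\le s^3\tau\le64\tau$.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $0\le\gamma\le1/4$, let $\zeta$ be supported on $S$ with
$0\le\zeta_v\le w_v^{3/4}$, and put $\nu'=(1-\gamma)\nu+\zeta$. Then
\[
 \Psi(W,\nu)-\Psi(W',\nu')\le s-c\tau-\gamma\omega\big(|\nu|-\nu(D)\big).
\]
\end{lemma}

\begin{proof}
Obtain $w'$ from $w$ by setting the coordinates in $S$ to zero. It is supported
on $V(W')$. Put
\[
 I=\sum_{u,v\in S}A_{uv}w_u^{3/2}w_v^{1/2},\qquad
 J=\sum_{v\in S}(A\nu)_vw_v^{5/4},
\]
and let $\sum'$ denote a sum over the pairs $v\in S$, $u\notin S$ with
$A_{uv}=1$. By definition,
\[
 Q_\nu(w)-Q_\nu(w')=2s-\sum_{v\in S}R(w_v)-J-I
 -{\sum}'\big(w_v^{3/2}w_u^{1/2}+w_v^{1/2}w_u^{3/2}\big).
\]
Summing \eqref{eq:stat} over $S$, and using the symmetry of $A$, gives
\[
 s=\sum_{v\in S}R(w_v)-c\tau+\tfrac58J+I
 +{\sum}'\big(\tfrac34w_v^{3/2}w_u^{1/2}+\tfrac14w_v^{1/2}w_u^{3/2}\big).
\]
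Substitute this for one copy of $s$ and apply \eqref{eq:amgm}. The result is
\[
 Q_\nu(w)-Q_\nu(w')\le s-c\tau-\tfrac38J-{\sum}'w_v^{3/4}w_u^{5/4}.
\]
On the other hand,
\[
 Q_\nu(w')-Q_{\nu'}(w')={\sum}'\zeta_vw_u^{5/4}
 -\gamma\sum_{u\notin S}(A\nu)_uw_u^{5/4}.
\]
Add the last two displays, using $\zeta_v\le w_v^{3/4}$ and $\gamma\le3/8$:
\[
 Q_\nu(w)-Q_{\nu'}(w')\le s-c\tau-\gamma\sum_{u\in V}(A\nu)_uw_u^{5/4}.
\]
The last sum equals $\sum_y\nu_y\sum_uA_{yu}w_u^{5/4}$, which is at least
$\omega(|\nu|-\nu(D))$ by \eqref{eq:min}. Since
$\Psi(W',\nu')\ge Q_{\nu'}(w')$, the lemma follows.
\end{proof}

We now choose $\gamma$ and $\zeta$. Put $\chi(x)=4\log\max\{1,x\}$.

\begin{lemma}\label{lem:choice}
There are $\gamma\in[1/64,1/4]$ and a vector $\zeta$ supported on $S$, with
\[
 0\le\zeta_v\le\min\{w_v^{3/4},\,2^{12}\omega^3\},
\]
such that $\nu'=(1-\gamma)\nu+\zeta$ satisfies
\begin{equation}\label{eq:quarter}
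 s-\gamma\omega|\nu|+\chi(|\nu|)-\chi(|\nu'|)\le\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\chi(x)-\chi((1-\delta)x)\le8\delta$ for $0\le\delta\le1/2$. So if
$s\le1/8$, we can take $\gamma=1/64$ and $\zeta=0$.

Suppose $s>1/8$, and put $\beta=\omega/s$. Then
$0<\beta\le\min\{8\omega,c^{-1/4}\}$. For $v\in S$ put
$z_v=\min\{w_v^{1/4},2\beta\}^3$. Then
\[
 2w_v\le\beta z_v+w_v^{5/4}/\beta .
\]
This is AM--GM when $w_v^{1/4}\le2\beta$, and otherwise the second term alone
suffices. Summing over $S$ gives $2s\le\beta\sum_{v\in S}z_v+s$, that is,
$\sum_{v\in S}z_v\ge s/\beta$. Scaling $z$ down, we obtain $\zeta$ with the
required coordinate bounds and with
\[
 |\zeta|=s/\beta=s^2/\omega\ge c^{1/4}/8\ge3 .
\]

If $|\nu|<1$, take $\gamma=1/4$. Then $\chi(|\nu|)=0$ and
$\chi(|\nu'|)\ge4\log3>s$, so \eqref{eq:quarter} holds.

If $|\nu|\ge1$, put $\rho=|\zeta|/|\nu|$, and let $\gamma$ be the point of
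$[1/64,1/4]$ nearest to $\rho$. Then $|\nu'|=(1-\gamma+\rho)|\nu|$ and
\[
 s-\gamma\omega|\nu|=s-\frac\gamma\rho s^2
 \le\min\Big\{4,\frac\rho{4\gamma}\Big\}.
\]
There are three cases.
\begin{itemize}
\item If $\rho=\gamma$, then $|\nu'|=|\nu|$ and \eqref{eq:quarter} follows.
\item If $\rho<1/64$, the left side of \eqref{eq:quarter} is at most
$16\rho+8(1/64-\rho)<1/4$.
\item If $\rho>1/4$, it is at most $\min\{4,\rho\}-4\log(3/4+\rho)$. This
function equals $1/4$ at $\rho=1/4$, is convex on $[1/4,4]$, and is negative
for $\rho\ge4$. So it is at most $1/4$.\qedhere
\end{itemize}
\end{proof}

\subsection{Summing the steps}

Start with $W_0=E$ and $\nu_0=0$, and put $\ell=n-1$. For $0\le i<\ell$, apply
Section \ref{sec:step} to $(W_i,\nu_i)$, with the choice in Lemma
\ref{lem:choice}, to obtain $(W_{i+1},\nu_{i+1})$. From now on a subscript $i$
refers to this step. Note that $\dim W_i=n+1-i$. Put
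\[
 P_i=\Psi(W_i,\nu_i)+\chi(|\nu_i|).
\]
Lemmas \ref{lem:s}, \ref{lem:loss} and \ref{lem:choice} give
\begin{equation}\label{eq:step}
 P_i-P_{i+1}\le\frac14+\frac14\,\omega_i\,\nu_i(D_i)-\frac c{64}\,\omega_i^4 .
\end{equation}

Since $1-\gamma_j\le q$ for every $j$, we have, coordinatewise,
\begin{equation}\label{eq:decay}
 \nu_i\le\sum_{a=1}^iq^{a-1}\zeta_{i-a}.
\end{equation}
The vector $\zeta_{i-a}$ is supported on $V(W_{i-a})$. By \eqref{eq:perp} and
Lemma \ref{lem:growth}, the set $V(W_{i-a})\cap D_i=V(W_{i-a}\cap W_i^\perp)$
has at most $t(a+1)^4$ elements. Hence
\[
 \nu_i(D_i)\le2^{12}t\sum_{a=1}^iq^{a-1}(a+1)^4\,\omega_{i-a}^3 .
\]
Using $\omega_i\omega_{i-a}^3\le\frac14\omega_i^4+\frac34\omega_{i-a}^4$, we get
\[
 \frac14\sum_{i<\ell}\omega_i\,\nu_i(D_i)\le2^{10}B\sum_{i<\ell}\omega_i^4
 \le\frac c{64}\sum_{i<\ell}\omega_i^4 .
\]
Summing \eqref{eq:step} now gives $P_0\le\ell/4+P_\ell$.

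We have $\dim W_{\ell-a}=a+2$, and each coordinate of each $\zeta_i$ is at most
$c^{-3/4}$. So \eqref{eq:decay} and Lemma \ref{lem:growth} give
$|\nu_\ell|\le Bc^{-3/4}\le1$, and therefore $\chi(|\nu_\ell|)=0$. Also
$|V(W_\ell)|\le t$, so $\Psi(W_\ell,\nu_\ell)\le2t/c\le1/4$. We conclude that
$P_0\le n/4$.

Finally, $K\ge4c\log K\ge c$, so we may evaluate $Q_0$ at the constant vector
$w_v=1/K$. This gives
\[
 \frac n4\ge P_0\ge\frac mK\Big(1-\frac{2c\log K}K\Big).
\]
Since $(1-\varepsilon)^{-1}\le1+2\varepsilon$ for $0\le\varepsilon\le1/2$, we
obtain \eqref{eq:goal}. This proves Theorems \ref{thm:vectors} and
\ref{thm:main}.\qed

\section{The case $k=3$}

The \emph{graph} of a symmetric matrix joins two distinct indices when the
corresponding entry is nonzero. The graph of a system of vectors is the graph
of its Gram matrix. We write $N[T]$ for the set of vertices that lie in $T$ or
have a neighbour in $T$. The deletion procedures in the next two lemmas are
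variants of the zero forcing method for bounding rank \cite{AIM}; see \cite{BB}
for related bounds in regular graphs.

\begin{lemma}\label{lem:euclid}
Let $(x_v)$ be $m$ nonzero vectors, not necessarily distinct, that span an
$r$-dimensional Euclidean space. Suppose that their graph has maximum degree at
most $3$, and that each subspace of dimension $d\le2$ contains at most $2^d$ of
them. Then $m\le2r$.
\end{lemma}

\begin{proof}
Take a counterexample with $m$ minimal. Its graph is connected, since different
components span orthogonal subspaces. Deleting one vector shows that $m=2r+1$.
The hypothesis then gives $r\ge3$ and $m\ge7$. Suppose that a nonempty set $T$
of vertices spans a subspace of dimension $d$. The vectors outside $N[T]$ are
orthogonal to this subspace, so by minimality there are at most $2(r-d)$ of
them. Thus
\begin{equation}\label{eq:expand}
 |N[T]|\ge2d+1 .
\end{equation}

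As $m$ is odd, some vertex $v$ has degree at most $2$. Delete $N[v]$. Then
repeatedly choose a deleted vertex that has an undeleted neighbour, and delete
all its undeleted neighbours. Every deleted vertex has a deleted neighbour, so
each step after the first deletes at most two vertices. Each step lowers the
dimension of the span of the undeleted vectors, because this span becomes
orthogonal to the chosen vector. Since $m=3+2(r-1)$, there are exactly $r$
steps, and the last one deletes two parallel vectors $x_a,x_b$. In particular
$N[a]=N[b]$.

By connectivity, some $y\in N[a]$ has a neighbour $p\notin N[a]$. The
neighbours of $y$ are then $a,b,p$, and $x_a,x_y$ are independent. Applying
\eqref{eq:expand} to $\{a,y\}$ shows that $N[a]=\{a,b,y,y'\}$ has four
elements. As $|N[\{a,y,y'\}]|\le6$, it also shows that
$x_{y'}=\alpha x_a+\beta x_y$ for some $\alpha,\beta$. Here $\beta\ne0$, since
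no three vectors are parallel. So $y'$ is adjacent to $p$.

Now $a,b,y,y'$ have no neighbours outside $\{a,b,y,y',p\}$, so $p$ has exactly
one neighbour outside this set. The vector of that neighbour is orthogonal to
$x_a$ and $x_y$ but not to $x_p$. Hence $x_a,x_y,x_p$ are independent. Since
$|N[\{a,y,p\}]|=6$, this contradicts \eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $L$ be a real symmetric matrix of order $h$ and rank $r$ whose graph $G$ is
connected and has maximum degree at most $3$. Suppose that its principal
submatrices of order at most $3$ are nonsingular, that those of order $6$ have
rank at least $4$, and that those of order $8$ have rank at least $5$. Then
$2r-h\ge h/34$.
\end{lemma}

\begin{proof}
For $h\le5$ this follows from $r\ge\min\{h,3\}$, so let $h\ge6$. Choose a
vertex $v$ of minimum degree and delete $N[v]$. While the set $U$ of undeleted
vertices is nonempty, apply the first of the following rules that is available.
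\begin{itemize}
\item[(a)] Delete a component of $G[U]$ with at most three vertices.
\item[(b)] Choose a deleted vertex with exactly one neighbour in $U$, and
delete that neighbour.
\item[(c)] Choose a deleted vertex with exactly two neighbours in $U$, and
delete both.
\end{itemize}
Some rule is always available, because $G$ is connected and every deleted
vertex has a deleted neighbour. At least two vertices remain after the initial
step. The same holds after each step of type (b) or (c), since (a) was
unavailable.

Let $p$ be the number of vertices deleted by (a) and (b), and let $j$ be the
number of (c)-steps. Consider the rank of the set of columns of $L$ indexed by
$U$. It drops in the initial step and in each step of type (b) or (c), as the
row of the chosen vertex shows. In an (a)-step it drops by the size of the
component, as the rows of that component show. Thus
\begin{equation}\label{eq:count}
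 r\ge1+p+j,\qquad h=|N[v]|+p+2j,\qquad\text{and so}\qquad 2r-h\ge p-2 .
\end{equation}

Let $e$ be the current number of edges between $U$ and the deleted vertices.
Consider a (c)-step that deletes $y,y'$ and is immediately followed by another
(c)-step. After it, each of $y,y'$ has either $0$ or $2$ neighbours in $U$.
Suppose that $y$ has none. Since (a) was unavailable, $y$ is adjacent to $y'$.
Then $y'$ has two deleted neighbours, so it also has none in $U$. But then
$\{y,y'\}$ was a component, a contradiction. So both have two neighbours in
$U$, and this step increases $e$ by exactly $2$.

Any other (c)-step is followed by a step of type (a) or (b), so there are at
most $p$ such steps. Each lowers $e$ by at most $4$, because neither of the two
deleted vertices was isolated in $G[U]$. Each vertex deleted by (a) or (b)
lowers $e$ by at most $3$. Since $e$ ends at $0$, we get $2(j-p)\le7p$, and so
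$h\le4+10p$. If $p\ge3$, then $2r-h\ge p-2\ge h/34$, as required.

If $p\le2$, then $h\le24$, so it suffices to rule out $2r\le h$. At least two
vertices are deleted by (a) at the end of the procedure. Hence $p=2$, and the
$j$ steps of type (c) directly follow the initial step. If $2r\le h$, then
\eqref{eq:count} forces $|N[v]|=4$, $h=6+2j$ and $r=3+j$. In particular, $G$ is
cubic.

Suppose $j\ge1$. After the initial step, each neighbour of $v$ has $0$ or $2$
neighbours in $U$. If one had none, it would be adjacent to the other two,
which would then have none either. This contradicts connectivity. So $e=6$ at
that time, and $e=6+2(j-1)$ just before the last (c)-step. At the latter time
$G[U]$ is connected and has four vertices, so $e\le12-2\cdot3=6$. Therefore
$j\le1$. So $(h,r)$ is $(6,3)$ or $(8,4)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
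Let $\cF$ be a $3$-almost $\lambda$-Fisher family of size $m$. If some member
has fewer than $\lambda$ elements, then $m\le4$. If some member $F$ has exactly
$\lambda$ elements, then all but at most three members contain $F$, and
removing $F$ from them gives a $3$-almost $0$-Fisher family. In this case, and
also when $\lambda=0$, the bound \eqref{eq:zero} gives $m\le5n/3+4\le2n-2$. So
assume that $|F|>\lambda>0$ for all $F\in\cF$. The form of Section
\ref{sec:vectors} then has signature $(n,1)$. Let $X$ be the span of
$(x_F)_{F\in\cF}$.

\emph{Case 1: there is a nonzero $z\in X\cap X^\perp$.}
Then $X\subseteq z^\perp$, and $z^\perp/\RR z$ is a Euclidean space of
dimension $n-1$. The images of the $x_F$ in this space are nonzero and have the
same inner products. By \eqref{eq:cube}, a $d$-dimensional subspace of the
quotient contains at most $2^d$ of them. Lemma \ref{lem:euclid} gives
$m\le2n-2$.

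\emph{Case 2: $X\cap X^\perp=0$.}
Call a subfamily \emph{degenerate} if the form is degenerate on the span of its
vectors. We claim that after deleting at most $36$ sets there is no degenerate
subfamily of size at most $8$. Suppose that $\mathcal Y$ is such a subfamily,
and take $z\ne0$ in its span and orthogonal to its span. There is $F\in\cF$
with $\ip{x_F}z\ne0$. Delete $N[\mathcal Y]\cup N[F]$, which has at most $36$
members. A degenerate subfamily of the remainder would give $z'\ne0$ orthogonal
to itself, to $z$ and to $x_F$. Then $z,z'$ would be independent and the form
would vanish on their span, contrary to admissibility. This proves the claim.

For any $h\le8$ of the remaining sets, the rank of their Gram matrix is now the
dimension of their span. By \eqref{eq:cube}, this is $h$ if $h\le3$, and at
least $4$ if $h\in\{6,8\}$. Suppose that eight sets span a space of dimension
$4$. As in the proof of \eqref{eq:cube}, they can be labelled $F_z$,
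$z\in\{0,1\}^3$, by three coordinates of their characteristic vectors, and
every other coordinate is an affine function of $z$. An affine function from
$\{0,1\}^3$ to $\{0,1\}$ is $0$, $1$, $z_i$ or $1-z_i$. Hence
\[
 |F_{(1,1,1)}\cap F_z|=a_0+a_1z_1+a_2z_2+a_3z_3
 \qquad\text{with }a_1,a_2,a_3\ge1 .
\]
The points $z$ where this equals $\lambda$ form an antichain, so there are at
most three of them. Then $F_{(1,1,1)}$ has at least four neighbours, a
contradiction.

So Lemma \ref{lem:strict} applies to each component of the graph of the
remaining sets. The ranks of these components sum to at most $n+1$. Therefore
$m\le\frac{68}{35}(n+1)+36$, which is at most $2n-2$ for $n\ge700$.
\end{proof}

\section{A construction and a question}\label{sec:construction}

\begin{prop}
Let $k=8d-7$ with $d\ge1$, and let $h>d$ be the order of a Hadamard matrix.
Then for $n=2h$ we have $f(n,k,n/4)\ge(k+7)(n-2)/4$.
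\end{prop}

\begin{proof}
Take $h-1$ pairwise orthogonal vectors in $\{\pm1\}^h$, each with coordinate
sum zero. Take a $d$-regular bipartite graph whose two sides are copies of this
set of vectors. For each edge $(a,b)$, form the four vectors
$(\pm a,\pm b)\in\{\pm1\}^n$, and take the set of positive coordinates of each.
This gives $4d(h-1)=(k+7)(n-2)/4$ distinct sets of size $n/2$.

Two of these sets meet in $n/4$ elements exactly when their vectors are
orthogonal. Apart from itself, each vector is non-orthogonal only to its
negative and to the $8(d-1)$ vectors that come from adjacent edges. That is $k$
vectors in total.
\end{proof}

For $k\equiv1\pmod8$ with $k>1$ we therefore have
\[
 \frac74\ \le\ \limsup_{n\to\infty}\max_\lambda\frac{f(n,k,\lambda)}n-\frac k4
 \ \le\ C\log k ,
\]
whereas by \eqref{eq:zero} the corresponding quantity for $\lambda=0$ is at
most $1$. We do not know whether the logarithm can be removed. In particular,
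is $f(n,k,\lambda)\le(k+7)n/4$ for all $k\ge1$?

\end{document}
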